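\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbf{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{Exponential weighting of projection estimates:\\ an oracle inequality with a constant remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector observed in white Gaussian noise of variance $\sigma^2$ is estimated by an exponentially weighted mixture of projection estimates. We determine the risk of this method, for every vector, to within $27\sigma^2$. In particular, it exceeds the oracle risk by at most $27\sigma^2$, which removes the logarithmic term from Golubev's inequality. We also show that no such bound holds at any temperature below the standard one, and we find the sharp form of the remainder for general ordered smoothers, where a logarithm is unavoidable.
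\end{abstract}

\section{Introduction and main results}

We study the recovery of a vector $\mu\in l_2(1,\infty)$ from the data
\[
Y_i=\mu_i+\sigma\xi_i,\quad i=1,2,\ldots,
\]
where the $\xi_i$ are independent $\mathcal N(0,1)$ variables and $\sigma>0$ is known. The risk of an estimate $\hat\mu(Y)$ is $R(\hat\mu,\mu)=\E\|\hat\mu(Y)-\mu\|^2$, with $\|\cdot\|$ the $l_2$ norm.

Let $\M$ be a finite set of positive integers. The estimates at our disposal are the projections $\hat\mu^m_i=\mathbf 1\{i\le m\}Y_i$, $m\in\M$. The best of them has the oracle risk
\[
r^{\M}(\mu)=\min_{m\in\M}\biggl\{\sum_{i>m}\mu_i^2+\sigma^2m\biggr\},
\]
and one looks for a data-driven convex combination of the $\hat\mu^m$ whose risk exceeds $r^\M(\mu)$ as little as possible.

The usual constructions start from the statistics
\[
\bar r(Y,\hat\mu^m)=-\sum_{i=1}^mY_i^2+2\sigma^2m,
\]
which are unbiased for $R(\hat\mu^m,\mu)-\|\mu\|^2$. Akaike's rule \cite{A} selects the $m$ that minimizes $\bar r(Y,\hat\mu^m)$. By Kneip's results \cite{K}, it loses at most $C\sigma\sqrt{r^\M(\mu)}$ to the oracle. Throughout, $C$ stands for universal constants. Exponential weighting with temperature $T>0$ replaces selection by averaging:
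\begin{equation}\label{ew}
\bar\mu^T=\sum_{m\in\M}w_m\hat\mu^m,\qquad
w_m=\frac{\exp[-\bar r(Y,\hat\mu^m)/(T\sigma^2)]}{\sum_{s\in\M}\exp[-\bar r(Y,\hat\mu^s)/(T\sigma^2)]}.
\end{equation}
We write $\bar\mu^0$ for Akaike's estimate. For the standard value $T=4$, Leung and Barron \cite{LB} bounded the excess risk by $4\sigma^2\log\#\M$. Golubev \cite{G} obtained a bound free of $\#\M$.

\begin{theorem}[\cite{G}]\label{thG}
There is a bounded function $\Psi$ on $[0,1]$, with $\Psi(x)\to0$ as $x\to0$, such that
\[
R(\bar\mu^4,\mu)\le r^\M(\mu)+4\sigma^2\log\biggl\{\frac{r^\M(\mu)}{\sigma^2}\biggl[1+\Psi\biggl(\frac{\sigma^2}{r^\M(\mu)}\biggr)\biggr]\biggr\}.
\]
\end{theorem}

Chernousova, Golubev and Krymova \cite{CGK} extended this logarithmic bound to ordered smoothers, using $T\ge8$ and special prior weights. A bounded remainder was later reached by a different method, $Q$-aggregation, whose weights solve a quadratic program. For projections the result reads as follows.

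\begin{theorem}[Bellec and Yang \cite{BY}]\label{thBY}
The $Q$-aggregate $\hat\mu^Q$ satisfies $R(\hat\mu^Q,\mu)\le r^\M(\mu)+C\sigma^2$.
\end{theorem}

The constant here comes from generic chaining and is not specified. The two theorems leave open whether the logarithm is a defect of exponential weighting or only of its analysis.

We show that it is a defect of the analysis, and that a constant remainder holds even with respect to a benchmark smaller than the oracle risk. Put
\[
r_*^\M(\mu)=\|\mu\|^2+\E\min_{m\in\M}\bar r(Y,\hat\mu^m).
\]
This is the mean of the smallest unbiased risk estimate, that is, of the over-optimistic assessment that Akaike's rule gives of itself (see \cite{TR}). Interchanging the minimum and the expectation gives $r_*^\M(\mu)\le r^\M(\mu)$. Our main result is the following.

\begin{theorem}\label{thMain}
For every $\M$ and every $\mu$,
\begin{equation}\label{main}
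r_*^\M(\mu)\le R(\bar\mu^4,\mu)\le r_*^\M(\mu)+27\sigma^2\le r^\M(\mu)+27\sigma^2 .
\end{equation}
More generally, for all $T\ge4$,
\begin{equation}\label{mainT}
R(\bar\mu^T,\mu)\le r_*^\M(\mu)+T\sigma^2\Bigl[\frac{27}{4}+2\log\frac T4\Bigr].
\end{equation}
\end{theorem}

The proof rests on the following observation. Whatever the drift of the random walk $m\mapsto\bar r(Y,\hat\mu^m)$, the weights are unlikely to be spread over three well-separated places. This is made precise in Lemma \ref{lem3pt}. Integration by parts applied to several independent draws from a Gibbs measure is a familiar device in spin glass theory (see, e.g., \cite{GG}), but we have not met this particular inequality in the literature.

Let us compare (\ref{main}) with the earlier bounds. For the function $\Psi$ constructed in \cite{G}, the argument of the logarithm in Theorem \ref{thG} always exceeds $735+{\rm e}^{14/{\rm e}}>{\rm e}^{27/4}$. So (\ref{main}) is the better bound for every $\mu$. Compared with Theorem \ref{thBY}, it is explicit and two-sided, and its benchmark can be much lower. For example, let $\M=\{1,\ldots,n\}$ and $\mu_i=\sigma\mathbf 1\{i\le n\}$. Then $r^\M(\mu)=n\sigma^2$, while $\bar r(Y,\hat\mu^m)$ is a centered random walk with step variance $6\sigma^4$. By (\ref{main}) and the invariance principle,
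\[
R(\bar\mu^4,\mu)=r^\M(\mu)-(1+o(1))\,\sigma^2\sqrt{12n/\pi},\quad n\to\infty .
\]

The order $\sigma^2$ of the remainder is optimal. Indeed, for $\M=\{1,2\}$ and $\mu=0$ we have $w_2\ge(1+\sqrt{\rm e})^{-1}$, so that $R(\bar\mu^4,\mu)\ge r^\M(\mu)+\sigma^2/8$. We do not know the best numerical constant in (\ref{main}).

The range $T\ge4$ is optimal as well. At any lower temperature, a remainder of Kneip's order appears.

\begin{theorem}\label{thLow}
For each $T\in[0,4)$ there is $c(T)>0$ with the following property. For all large $n$ and $\M=\{1,\ldots,n+1\}$, there is a vector $\mu$ with $r^\M(\mu)=(1+o(1))n\sigma^2$ such that
\[
R(\bar\mu^T,\mu)\ge r^\M(\mu)+c(T)\,\sigma\sqrt{r^\M(\mu)} .
\]
\end{theorem}

A similar transition is known in regression with random design, with a gap between the temperatures proved to be too low \cite{LM} and those proved to be sufficient \cite{HRW}. In our model the threshold is exactly $4$.

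It remains to ask whether projections can be replaced by ordered smoothers. Let $\HH=\{h^0\le h^1\le\dots\le h^N\}\subset[0,1]^n$, the inequalities being coordinatewise. For $h\in\HH$ put
\[
\hat\mu^h_i=h_iY_i,\qquad g_i=2h_i-h_i^2,\qquad
\bar r(Y,\hat\mu^h)=-\sum_{i}g_iY_i^2+2\sigma^2\sum_ih_i ,
\]
and let $r^\HH(\mu)=\min_{h\in\HH}R(\hat\mu^h,\mu)$. For positive nonrandom prior weights $\pi_j$, let $\bar\mu^{T,\pi}$ be the mixture of the $\hat\mu^{h^j}$ with weights proportional to $\pi_j\exp[-\bar r(Y,\hat\mu^{h^j})/(T\sigma^2)]$. We call $\HH$ \emph{$\delta$-separated} if $\|g^{j+1}-g^j\|\ge\delta$ for all $j$. Thus projections are $1$-separated.

\begin{theorem}\label{thOrd}
{\rm(a)} If $\HH$ is $\delta$-separated, $0<\delta\le1$, $T\ge8$ and $\pi$ is uniform, then for all $\mu$
\[
R(\bar\mu^{T,\pi},\mu)\le r^\HH(\mu)+T\sigma^2\bigl[2\log(T/\delta)+C\bigr].
\]
{\rm(b)} Fix $T>0$. There are $\delta_N$-separated families $\HH_N$, with $\delta_N\to0$, such that for every choice of priors one can find vectors $\mu=\mu^{(N)}$ with
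\[
R(\bar\mu^{T,\pi},\mu)- r^{\HH_N}(\mu)\ge(2-o(1))\,T\sigma^2\log\frac1{\delta_N}
=\Bigl(\frac12-o(1)\Bigr)T\sigma^2\log\frac{r^{\HH_N}(\mu)}{\sigma^2}.
\]
\end{theorem}

For fixed $T\ge 8$, the worst-case remainder over $\delta$-separated families is therefore of order $\sigma^2\log(2/\delta)$, and the leading coefficient $2T$ in (a) cannot be reduced by any prior. The families in (b) satisfy the assumptions of \cite{CGK}. Hence the logarithmic order of the bound in that paper is correct in general, although the logarithm is superfluous for projections.

\section{Proofs}

By rescaling, we may assume that $\sigma=1$. We write $S_m=\bar r(Y,\hat\mu^m)$ for projections and $S_j=\bar r(Y,\hat\mu^{h^j})$ for smoothers. The mean, variance and covariance with respect to the weights are denoted by $\langle\cdot\rangle_w$, $\Var_w$ and $\Cov_w$.

We begin with an identity that is due to \cite{LB} for projections; see \cite{DS,CGK} for smoothers. Its short proof is included.

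\begin{lemma}\label{lemStein}
For any $T>0$ and any prior,
\begin{equation}\label{stein}
R(\bar\mu^{T,\pi},\mu)=\|\mu\|^2+\E\langle S\rangle_w+\E\sum_iY_i^2\Bigl[\frac4T\Cov_w(h_i,g_i)-\Var_w(h_i)\Bigr].
\end{equation}
Moreover, $0\le\Cov_w(h_i,g_i)\le2\Var_w(h_i)$. For projections, $\Cov_w(h_i,g_i)=\Var_w(h_i)$.
\end{lemma}
\textit{Proof.} The estimate has components $\bar h_iY_i$, where $\bar h_i=\langle h_i\rangle_w$. Stein's formula \cite{St} gives
\[
R(\bar\mu^{T,\pi},\mu)=\|\mu\|^2+\E\sum_i\Bigl[(\bar h_i^2-2\bar h_i)Y_i^2+2\bar h_i+2Y_i\frac{\partial\bar h_i}{\partial Y_i}\Bigr].
\]
Substituting $\bar h_i^2=\langle h_i^2\rangle_w-\Var_w(h_i)$ and $\partial\bar h_i/\partial Y_i=(2Y_i/T)\Cov_w(h_i,g_i)$ yields (\ref{stein}). The function $2h-h^2$ is nondecreasing and $2$-Lipschitz on $[0,1]$, and it equals $h$ on $\{0,1\}$. This gives the remaining claims. \quad$\blacksquare$

\bigskip
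For a probability vector $W=(W_1,\ldots,W_K)$ put
\[
P(W)=6\sum_{j<k<l}W_jW_kW_l .
\]
This is the probability that three independent draws from $W$ are all different. The next lemma is the key step. Its point is that the numbers $c_k$ are arbitrary.

\begin{lemma}\label{lem3pt}
Let $G_0,\ldots,G_K$ be independent $\chi^2_n$ variables, $n\ge7$, and let $c_1,\ldots,c_K\in\mathbb R$. Let $W$ be the probability vector with $W_k$ proportional to $\exp\{c_k+(G_0+\dots+G_{k-1})/T\}$. Then
\[
\E P(W)\le\frac{3T^2}{n-6}.
\]
\end{lemma}
\textit{Proof.} Put $\alpha=n/2$ and $\beta=1/T$. Let $p$ be the $\chi^2_n$ density and
\[
s(x)=-\frac{p'(x)}{p(x)}=\frac12-\frac{\alpha-1}{x}.
\]
Let $f$ be smooth and bounded together with its first two derivatives. Since $p(0)=p'(0)=0$, integration by parts gives $\E f'=\E fs$ and $\E f''=\E f(s^2-s')$. Also $(s-1/2)^2=(\alpha-1)s'$. Therefore
\begin{equation}\label{one}
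\E\bigl[f/4-f'+f''\bigr]=\E f\bigl[(s-1/2)^2-s'\bigr]=(\alpha-2)\,\E fs'.
\end{equation}
Now let $f\ge0$ be such a function of two independent $\chi_n^2$ variables. Denote the partial derivatives by $\partial_1,\partial_2$, and the values of $s$ at the two variables by $s_1,s_2$. Then
\[
\E(\partial_1+\partial_2)^2f=\E f\bigl[(s_1+s_2)^2-s_1'-s_2'\bigr]\ge-\E f(s_1'+s_2').
\]
Applying (\ref{one}) in each variable, we obtain
\begin{equation}\label{two}
\E\Bigl[(\alpha-2)(\partial_1+\partial_2)^2f+\frac f2-(\partial_1+\partial_2)f+(\partial_1^2+\partial_2^2)f\Bigr]\ge0 .
\end{equation}

We use (\ref{two}) with $f=W_k$, $\partial_1=\partial/\partial G_{k-1}$ and $\partial_2=\partial/\partial G_k$, and then sum over $k$. With $A_k=\sum_{l<k}W_l$ and $B_k=\sum_{l>k}W_l$, differentiation gives
\begin{gather*}
\partial_1W_k=\beta W_kA_k,\qquad \partial_2W_k=-\beta W_kB_k,\qquad
\partial_1\partial_2W_k=-2\beta^2W_kA_kB_k,\\
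\partial_1^2W_k=\beta^2W_kA_k(2A_k-1),\qquad
\partial_2^2W_k=\beta^2W_kB_k(2B_k-1).
\end{gather*}
Write $P=P(W)$. We have
\[
\sum_kW_k(A_k-B_k)=0,\qquad \sum_kW_kA_kB_k=\frac P6,\qquad
\sum_kW_k(1-W_k)(1-2W_k)=P,
\]
the last identity being $P=1-3\sum_k W_k^2+2\sum_k W_k^3$. Since $A_k+B_k=1-W_k$,
\[
A_k(2A_k-1)+B_k(2B_k-1)=(1-W_k)(1-2W_k)-4A_kB_k .
\]
Consequently,
\[
\sum_k(\partial_1+\partial_2)W_k=0,\quad
\sum_k(\partial_1^2+\partial_2^2)W_k=\frac{\beta^2P}{3},\quad
\sum_k(\partial_1+\partial_2)^2W_k=-\frac{\beta^2P}{3}.
\]
The sum of the inequalities (\ref{two}) thus reads $1/2-(\alpha-3)\beta^2\,\E P/3\ge0$, which is the claim. \quad$\blacksquare$

\bigskip
A small value of $P(W)$ forces $W$ to sit almost entirely on two points. To quantify this, we use the increasing concave function
\[
\kappa(x)=\sqrt{x/3}+x/2,\quad x\ge0 .
\]

\begin{lemma}\label{lemTwo}
The total mass $\epsilon$ of $W$ outside its two largest entries satisfies $\epsilon\le\kappa(P(W))$.
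\end{lemma}
\textit{Proof.} We may assume that $K\ge3$ and $W_1\ge W_2\ge\cdots$. Put $y=W_2$, so that $W_1=1-\epsilon-y$ and $0\le y\le(1-\epsilon)/2$. Let $e_2$ and $e_3$ be the second and third elementary symmetric functions of $W_2,\ldots,W_K$. These entries are at most $y$ and sum to $\epsilon+y$. Hence $2e_2\ge\epsilon(\epsilon+y)$ and $3e_3\ge e_2(\epsilon-y)$. As $3W_1+\epsilon-y\ge0$, it follows that
\[
P(W)=6W_1e_2+6e_3\ge2e_2(3W_1+\epsilon-y)\ge\epsilon(\epsilon+y)(3-2\epsilon-4y).
\]
The right side is concave in $y$, so it is at least the smaller of its two endpoint values
\[
P'=\epsilon^2(3-2\epsilon),\qquad P''=\epsilon(1+\epsilon)/2 .
\]
From $\sqrt{1-2\epsilon/3}\ge1-\epsilon/2$ we get $\kappa(P')\ge\epsilon(1-\epsilon/2)+\epsilon^2/2=\epsilon$. The inequality $\kappa(P'')\ge\epsilon$ reduces to $3\epsilon(3-\epsilon)^2\le8(1+\epsilon)$. This holds on $[0,1]$ because $3\epsilon(3-\epsilon)^2-8\epsilon\le19\epsilon-15\epsilon^2<8$. \quad$\blacksquare$

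\bigskip
Arrange the weights (\ref{ew}) in decreasing order, $w_{(1)}\ge w_{(2)}\ge\cdots$, and put $\rho(y)=\sum_{j>y}w_{(j)}$.

\begin{lemma}\label{lemTail}
For all $\M$, $\mu$, $T>0$ and $y>28$,
\[
\E\rho(y)\le\kappa\Bigl(\frac{24T^2}{y-28}\Bigr).
\]
\end{lemma}
\textit{Proof.} Let $n=\lfloor y/4\rfloor\ge7$. Cut $\M$ into the blocks $\M_l=\{m\in\M:\ ln\le m<(l+1)n\}$, $l\ge0$. Fix a parity, and let $l_1<\dots<l_K$ be the indices of the nonempty blocks of this parity. Let $W_k$ be the weight of $\M_{l_k}$ divided by the total weight of these $K$ blocks.

For $k<K$ consider the disjoint sets of coordinates
\[
I_k=\{(l_k+1)n,\ldots,(l_k+2)n\},\qquad\#I_k=n+1 .
\]
If $m\in\M_{l_j}$, then $I_k$ is contained in $\{1,\ldots,m\}$ for $k<j$ and is disjoint from it for $k\ge j$. Choose a unit vector $v_k$ supported on $I_k$ such that the restriction of $\mu$ to $I_k$ is a multiple of $v_k$. Then
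\[
\sum_{i\in I_k}Y_i^2=(v_k^\top Y)^2+G_k ,
\]
where $G_1,\ldots,G_{K-1}$ are independent central $\chi^2_n$ variables. They are also independent of all the $v_k^\top Y$ and of the $Y_i$ with $i\notin\bigcup_kI_k$. Conditionally on these latter variables, $W$ has the form required in Lemma \ref{lem3pt}; the variables $G_0$ and $G_K$ of that lemma do not affect $W$. Thus $\E P(W)\le3T^2/(n-6)$.

Denote the values of $P(W)$ for the two parities by $P_0$ and $P_1$, with the value $0$ if there are no blocks. Remove the two heaviest blocks of each parity. They contain at most $4n\le y$ elements of $\M$ in all. By Lemma \ref{lemTwo}, the remaining weight is at most a convex combination of $\kappa(P_0)$ and $\kappa(P_1)$. Hence $\rho(y)\le\kappa(P_0+P_1)$, and Jensen's inequality gives $\E\rho(y)\le\kappa(6T^2/(n-6))$. Finally, $n-6\ge(y-28)/4$. \quad$\blacksquare$

\bigskip
\textit{Proof of Theorem \ref{thMain}.} Put
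\[
x_j=\log\frac{w_{(1)}}{w_{(j)}},\qquad
u=\sum_jw_{(j)}x_j=\frac{\langle S\rangle_w-\min_mS_m}{T}\ge0 .
\]
By Lemma \ref{lemStein}, $R(\bar\mu^T,\mu)\le r_*^\M(\mu)+T\,\E u$ for $T\ge4$, with equality for $T=4$. This proves the lower bound in (\ref{main}). It remains to estimate $\E u$. Set
\[
c=\frac{16}3+2\log\frac T4,\qquad y_0=28+72T^2,\qquad a_j=\frac53\max\Bigl\{0,\log\frac j{y_0}\Bigr\}.
\]
Since $T\ge4$ and ${\rm e}^{19/3}>555$,
\begin{equation}\label{sum}
\sum_{j\ge1}{\rm e}^{-a_j}\le\int_0^\infty\min\{1,(y_0/y)^{5/3}\}\,dy=\frac52y_0\le185\,T^2\le c\,{\rm e}^{c+1}.
\end{equation}
We have $x_1=a_1=0$ and $w_{(j)}=w_{(1)}{\rm e}^{-x_j}$. The elementary inequality $(x-b){\rm e}^{-x}\le{\rm e}^{-b-1}$ and (\ref{sum}) therefore give
\[
u-c-\sum_jw_{(j)}a_j
=w_{(1)}\Bigl[-c+\sum_{j\ge2}(x_j-c-a_j){\rm e}^{-x_j}\Bigr]
\le w_{(1)}\Bigl[-c+{\rm e}^{-c-1}\sum_{j\ge2}{\rm e}^{-a_j}\Bigr]\le0 .
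\]
Next,
\[
\sum_jw_{(j)}a_j=\frac53\int_{y_0}^\infty\rho(y)\,\frac{dy}y .
\]
For $y\ge y_0$ we have $24T^2/(y-28)=(y_0-28)/[3(y-28)]\le y_0/(3y)$. So, by Lemma \ref{lemTail},
\[
\E u\le c+\frac53\int_{y_0}^\infty\biggl[\frac13\sqrt{\frac{y_0}{y}}+\frac{y_0}{6y}\biggr]\frac{dy}y
=c+\frac{25}{18}=\frac{121}{18}+2\log\frac T4 .
\]
As $121/18<27/4$, this proves (\ref{mainT}), and hence (\ref{main}). \quad$\blacksquare$

\bigskip
\textit{Proof of Theorem \ref{thLow}.} Put $z=\sqrt{12/(4-T)}$. Take $\mu_{n+1}=(n-z\sqrt{6n})^{1/2}$ and $\mu_i=0$ for all other $i$. The oracle is then $m=1$, and $r^\M(\mu)=1+\mu_{n+1}^2=\|\mu\|^2+\E S_1$. Let
\[
\Delta=S_1-S_{n+1}=\sum_{i=2}^{n+1}(\xi_i^2-1)+2\mu_{n+1}\xi_{n+1}-z\sqrt{6n},
\qquad
A_T=T\log\sum_{m\le n}{\rm e}^{(S_1-S_m)/T},
\]
and let $A_0=\max_{m\le n}(S_1-S_m)$. Then $0\le A_0\le A_T\le A_4$. Since $\E\exp[(\xi_i^2-2)/4]=\sqrt{2/{\rm e}}<1$, Jensen's inequality gives $\E A_4\le C$. From $\min_mS_m\ge S_1-A_4-\Delta_+$ we get
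\begin{equation}\label{rstar}
r_*^\M(\mu)\ge r^\M(\mu)-\E\Delta_+-C .
\end{equation}

Suppose first that $T>0$, and write $p=w_{n+1}=[1+{\rm e}^{(A_T-\Delta)/T}]^{-1}$. All terms of the last sum in (\ref{stein}) are now nonnegative. Keeping only the one with $i=n+1$, we find
\[
R(\bar\mu^T,\mu)\ge r_*^\M(\mu)+(4/T-1)\,\E Y_{n+1}^2p(1-p).
\]
Because $\partial p/\partial Y_{n+1}=(2/T)Y_{n+1}p(1-p)$, integration by parts gives
\[
\frac2T\,\E Y_{n+1}^2p(1-p)=\E(\xi_{n+1}Y_{n+1}-1)p\ge\mu_{n+1}\E\xi_{n+1}p-1 .
\]
Together with (\ref{rstar}) this yields
\begin{equation}\label{low}
R(\bar\mu^T,\mu)-r^\M(\mu)\ge\frac{4-T}2\,\mu_{n+1}\E\xi_{n+1}p-\E\Delta_+-C .
\end{equation}
Letting $T\downarrow0$ with $n$ and $\mu$ fixed, we see by dominated convergence that (\ref{low}) also holds for $T=0$, with $p=\mathbf 1\{\Delta>A_0\}$.

As $n\to\infty$, the pair $(\xi_{n+1},\Delta/\sqrt{6n})$ has bounded second moments and converges in law to $(\xi,Z-z)$. Here $\xi$ and $Z$ are jointly Gaussian, standard, and have correlation $2/\sqrt6$. Since $\E A_T\le C$, we have $p-\mathbf 1\{\Delta>0\}\to0$ in probability. With $\varphi$ the standard normal density, it follows that
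\[
\E\xi_{n+1}p\to\frac{2\varphi(z)}{\sqrt6},\qquad
\frac{\E\Delta_+}{\sqrt{6n}}\to\int_0^\infty t\varphi(z+t)\,dt\le\frac{\varphi(z)}{z^2}.
\]
Hence, by (\ref{low}),
\[
\liminf_{n\to\infty}\frac{R(\bar\mu^T,\mu)-r^\M(\mu)}{\sqrt{6n}}\ge\varphi(z)\Bigl[\frac{4-T}6-\frac1{z^2}\Bigr]=\frac{(4-T)\varphi(z)}{12}>0 .\quad\blacksquare
\]

\bigskip
\textit{Proof of Theorem \ref{thOrd}.} (a) Let $k$ be the index of the oracle, and put $x_j=(S_j-S_k)/T$. By Lemma \ref{lemStein}, the excess risk is at most $T\,\E\langle x\rangle_w$. Let $n_0=\lceil T^2/\delta^2\rceil$. Split the indices into the groups
\[
J_0=\{j:|j-k|<n_0\},\qquad J_l^\pm=\{j:\ 2^{l-1}n_0\le\pm(j-k)<2^ln_0\},\quad l\ge1,
\]
discarding the empty ones. For a group $J$ let $L_J=\log\sum_{j\in J}{\rm e}^{-x_j}$.

The entropy of the weights conditioned on $J$ is at most $\log\#J$. So the conditional mean of $x_j$ on $J$ is at most $\log\#J-L_J$. Since $x_k=0$, we have $L_{J_0}\ge0$, and every other group has weight at most $\min\{1,{\rm e}^{L_J}\}$. Also $\#J_0\le2n_0$ and $\#J_l^\pm\le2n_0{\rm e}^l$. Therefore
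\begin{equation}\label{groups}
\langle x\rangle_w\le\log(2n_0)+\sum_{l\ge1}\sum_\pm\psi_l(L_{J_l^\pm}),\qquad
\psi_l(t)=(l-t)_+\min\{1,{\rm e}^t\}.
\end{equation}
Note that $\psi_l\le l$ and $\int\psi_l\le3l^2$.

Consider $L=L_{J_l^+}$, and put $a=g^{k+2^{l-1}n_0}-g^k\in[0,1]^n$. The vectors $g^{j+1}-g^j$ have nonnegative entries, so
\[
\|a\|^2\ge2^{l-1}n_0\delta^2\ge2^{l-1}T^2,\qquad
Y_i\frac{\partial L}{\partial Y_i}\ge\frac2Ta_iY_i^2 .
\]
Let $b_i=a_i/(1+\mu_i^2)$, and define
\[
U=\sum_ia_ib_iY_i^2,\qquad V=\sum_ib_i(\xi_iY_i-1),\qquad F(t)=\int_{-\infty}^t\psi_l .
\]
From $\Var Y_i^2=2+4\mu_i^2$ and $\Var(\xi_iY_i)=2+\mu_i^2$ we get $\E U=\|a\|^2$, $\Var U\le2\|a\|^2$ and $\E V^2\le2\|a\|^2$. Integration by parts gives
\[
\frac2T\,\E\psi_l(L)U\le\E\psi_l(L)\sum_ib_iY_i\frac{\partial L}{\partial Y_i}=\E F(L)V\le3\sqrt2\,l^2\|a\| .
\]
By Chebyshev's inequality, $\mathbf P\{U<\|a\|^2/2\}\le8/\|a\|^2$. Consequently,
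\[
\E\psi_l(L)\le\frac{3\sqrt2\,Tl^2}{\|a\|}+\frac{8l}{\|a\|^2}\le Cl^22^{-l/2}.
\]
The same bound holds for $J_l^-$: take $a=g^k-g^{k-2^{l-1}n_0}$, and reverse the signs of $\partial L/\partial Y_i$ and $V$. Inserting these bounds in (\ref{groups}) and using $2n_0\le4T^2/\delta^2$ proves (a).

\medskip
(b) We use the standard mechanism by which many slightly worse estimates outweigh one good estimate (compare \cite[Proposition 1]{HRW}). The task is to realize it within an ordered family. Put
\[
d=\lceil N\log^5N\rceil,\qquad\epsilon=\frac{\log^2N}{d},\qquad n=Nd,\qquad
h^j_i=\frac12+\epsilon\mathbf 1\{i\le jd\},\quad 0\le j\le N .
\]
Then $n\epsilon^2\to0$. The family is $\delta_N$-separated with $\delta_N^2=d(\epsilon-\epsilon^2)^2\sim(N\log N)^{-1}$.

Given the prior, let $k$ minimize $\pi_j$ over $1\le j\le N-1$, and put $D=T\log(N/\log N)$. The risks $R_j=R(\hat\mu^{h^j},\mu)$ satisfy
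\[
R_j-R_{j-1}=\sum_{(j-1)d<i\le jd}\bigl[\epsilon+\epsilon^2-(\epsilon-\epsilon^2)\mu_i^2\bigr].
\]
Since $D=o(\epsilon d)$, we can choose $\mu$ supported on $\{1,\ldots,n\}$, with $\mu_i^2=1+o(1)$ uniformly in $i\le n$, so that $R_j=R_0-D\mathbf 1\{j=k\}$ for all $j$. Then $r^{\HH_N}(\mu)=R_0-D\sim n/2$.

By Doob's inequality, the variable
\[
\eta=\max_j|S_j-S_0-(R_j-R_0)|=(\epsilon-\epsilon^2)\max_j\Bigl|\sum_{i\le jd}(Y_i^2-\E Y_i^2)\Bigr|
\]
satisfies $\E\eta^2\le Cn\epsilon^2\to0$. By the choice of $k$,
\[
w_k\le\min\Bigl\{1,\frac{{\rm e}^{(D+2\eta)/T}}{N-2}\Bigr\},
\]
and so $\E w_k\to0$. Finally, Lemma \ref{lemStein} and the bound $\Var_w(h_i)\le\epsilon^2$ give
\[
R(\bar\mu^{T,\pi},\mu)\ge R_0-D\,\E w_k-\E\eta-\epsilon^2\sum_{i\le n}\E Y_i^2=r^{\HH_N}(\mu)+(1-o(1))D .
\]
It remains to note that $D/T\sim\log N\sim2\log(1/\delta_N)\sim\frac12\log r^{\HH_N}(\mu)$. \quad$\blacksquare$

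\begin{thebibliography}{99}
\bibitem{A} H. Akaike. Information theory and an extension of the maximum likelihood principle. \emph{Proc. 2nd Int. Symp. on Information Theory}, Budapest, 1973, 267--281.
\bibitem{K} A. Kneip. Ordered linear smoothers. \emph{Ann. Statist.} 22 (1994), 835--866.
\bibitem{LB} G. Leung and A. R. Barron. Information theory and mixing least-squares regressions. \emph{IEEE Trans. Inform. Theory} 52 (2006), 3396--3410.
\bibitem{G} G. K. Golubev. Exponential weighting and oracle inequalities for projection estimates. \emph{Probl. Inf. Transm.} 48 (2012), no.~3; arXiv:1206.4285.
\bibitem{CGK} E. Chernousova, Yu. Golubev and E. Krymova. Ordered smoothers with exponential weighting. \emph{Electron. J. Stat.} 7 (2013), 2395--2419; arXiv:1211.4207.
\bibitem{BY} P. C. Bellec and D. Yang. The cost-free nature of optimally tuning Tikhonov regularizers and other ordered smoothers. \emph{Proc. ICML}, 2020; arXiv:1905.12517.
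\bibitem{TR} R. J. Tibshirani and S. Rosset. Excess optimism: how biased is the apparent error of an estimator tuned by SURE? \emph{J. Amer. Statist. Assoc.} 114 (2019), 697--712.
\bibitem{GG} S. Ghirlanda and F. Guerra. General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity. \emph{J. Phys. A} 31 (1998), 9149--9155.
\bibitem{LM} G. Lecu\'e and S. Mendelson. On the optimality of the aggregate with exponential weights for low temperatures. \emph{Bernoulli} 19 (2013), 646--675.
\bibitem{HRW} M. M. H{\o}gsgaard, P. Rebeschini and T. Wegel. Aggregation with exponential weights is optimal in expectation. arXiv:2607.02247, 2026.
\bibitem{DS} A. S. Dalalyan and J. Salmon. Sharp oracle inequalities for aggregation of affine estimators. \emph{Ann. Statist.} 40 (2012), 2327--2355.
\bibitem{St} C. Stein. Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.} 9 (1981), 1135--1151.
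\end{thebibliography}

\end{document}
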